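\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bI}{{\mathbf I}}

\title[Positive bases with negative structure constants]
{Positive bases of the symmetric group algebra \\ with negative structure constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

\subsection{Overview}

Let $S_n$ be the symmetric group. Its group algebra $\RR[S_n]$ carries the Kazhdan--Lusztig basis
$$C_w=\sum_{u\leq w}P_{u,w}(1)\,u,\qquad w\in S_n,$$
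whose structure constants are non-negative. For a simple reflection $s$ the element $C_s$ is $b_s:=1+s$.

The definition of $C_w$ requires the parameter of the Hecke algebra. Goertzen and Williamson \cite{GW} asked whether the basis can be found inside the group algebra, by minimizing the sum of its coefficients subject to positivity of all products. This raises the question of which bases have such positivity properties.

\medskip

Pylyavskyy \cite{Py} calls a normalized unitriangular basis {\it positive} if left and right multiplication by every $b_s$ has a non-negative matrix, and {\it fully positive} if all its structure constants are non-negative. He shows that the first condition already forces the Kazhdan--Lusztig theory of cells. He also determines by computer all positive bases for $n\leq 8$. There is only one for $n\leq 7$, and for $n=8$ they form a nine-dimensional cube, all of whose points are fully positive. The $p$-canonical bases, which exist in every rank, are fully positive too. Conjecture 6.3 of \cite{Py} states that {\it every positive basis is fully positive}.

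\medskip

We will show that this conjecture is false for every $n\geq 12$. It cannot be repaired by asking for integer coefficients. Nor can it be repaired by imposing positivity of multiplication by more basis elements: for large $n$, all the elements of length at most $n^2/300$ together do not suffice.

The idea is the following. Let us fix the basis on a two-sided ideal and on the quotient, and vary only the lifts from the quotient. Positivity then becomes a system of {\it linear} inequalities, whereas full positivity remains quadratic. When the quotient is the Temperley--Lieb algebra there are two natural systems of lifts: the elements $C_w$, and the monomials in the $b_s$. Both give fully positive bases, so the segment between them consists of positive bases. For $n\geq 12$ no interior point of this segment is fully positive.

\medskip

We also prove, for all $n$, that the cone spanned by the Kazhdan--Lusztig basis is maximal among the cones spanned by positive bases. Two questions are not settled here: the conjecture for $n=9,10,11$, and the minimization problem of \cite{GW}.

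\subsection{Conventions}

We write $\NN=\{0,1,2,\dots\}$ and $s_i=(i,i+1)$. Permutations are written in one-line notation, so that $ws_i$ is obtained from $w$ by exchanging the entries in positions $i$ and $i+1$. The length is denoted by $\ell$ and the Bruhat order by $\leq$.

The subgroup generated by $s_a,\dots,s_{b-1}$ is denoted by $S_{[a,b]}$. For $m\leq n$ we identify $S_m$ with $S_{[1,m]}\subset S_n$. This identification is compatible with the Kazhdan--Lusztig bases.

If $B$ is a member of a basis, $[B]X$ is the coefficient of $B$ in the expansion of $X$ in that basis. The augmentation $\RR[S_n]\to\RR$ is denoted by $\varepsilon$.

\subsection{Acknowledgments}

The notion of a positive basis is due to Pylyavskyy, and the proof of Theorem~\ref{maximal} ends with an application of his parity criterion. Our construction rests on a theorem of Fan and Green \cite{FG}. The permutations that we use are built from the ``hexagon'' of Billey and Warrington \cite{BW}. The calculation in Lemma~\ref{mask} extends theirs, and follows Deodhar's method of subexpressions \cite{De}. The coset decomposition used in the Appendix is standard; see, for example, \cite{Mc}.

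\section{Formulation of the results}

\subsection{Positive bases}

\subsubsection{}

Following \cite{Py}, a basis $\cA=(A_w)_{w\in S_n}$ of $\RR[S_n]$ is called {\it positive} if it satisfies the following three conditions:

\smallskip

\noindent(U) $A_w=w+\sum_{\ell(u)<\ell(w)}a_{u,w}\,u$.

\smallskip

\noindent(C) $a_{sw,w}\geq 1$ if $sw<w$, and $a_{ws,w}\geq 1$ if $ws<w$.

\smallskip

\noindent(G) Left and right multiplication by every $b_s$ has a non-negative matrix in $\cA$.

\smallskip

\noindent It is called {\it fully positive} if, in addition, every product $A_xA_z$ is a non-negative combination of the elements of $\cA$.

\subsubsection{}

Let $F\subset S_n$ be the set of $321$-avoiding permutations. Any two reduced words of an element $w\in F$ differ by exchanges of commuting letters. Hence the monomial
$$D_w:=b_{s_{i_1}}\cdots b_{s_{i_r}}$$
does not depend on the choice of the reduced word $w=s_{i_1}\cdots s_{i_r}$. We put $N_w:=D_w-C_w$.

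For $0\leq t\leq 1$ we define a basis $\cA^t$ by
$$A^t_w=\begin{cases}(1-t)\,C_w+t\,D_w,& w\in F,\\ C_w,& w\notin F.\end{cases}$$

\subsection{The counterexamples}

\subsubsection{}

Consider the following elements of $S_{12}$:
\begin{align*}
x&=[4,6,7,8,1,2,3,5,9,10,11,12],\\
z&=[1,2,3,4,9,10,11,5,12,6,7,8],\\
\xi&=[1,4,3,7,2,9,6,5,11,10,8,12].
\end{align*}

\begin{thm} \label{main}
The bases $\cA^t$ have the following properties.

\smallskip

\noindent{\rm (a)} For all $n$ and all $0\leq t\leq 1$, the basis $\cA^t$ is positive.

\smallskip

\noindent{\rm (b)} The bases $\cA^0$ and $\cA^1$ are fully positive.

\smallskip

\noindent{\rm (c)} For $n\geq 12$ we have
$$[A^t_\xi]\,(A^t_x\,A^t_z)=-2t(1-t).$$
In particular, for $0<t<1$ the basis $\cA^t$ is positive but not fully positive.
\end{thm}

\subsubsection{}

The next theorem rules out two natural weakenings of the conjecture.

\begin{thm} \label{integral}
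Let $n\geq 19$.

\smallskip

\noindent{\rm (a)} There is a positive basis $\cA$ which is not fully positive, and in which every $A_w$ is a combination of Kazhdan--Lusztig elements with coefficients in $\NN$.

\smallskip

\noindent{\rm (b)} For $n$ sufficiently large, $\cA$ can be chosen so that left and right multiplication by $A_u$ has a non-negative matrix whenever $u\notin F$ or $\ell(u)\leq n^2/300$.
\end{thm}

Since all lengths are less than $n^2/2$, the bound in (b) is optimal up to a constant factor.

\subsubsection{}

All our bases lie in the cone spanned by the $C_w$. The opposite inclusion of cones is impossible:

\begin{thm} \label{maximal}
Let $\cA$ be a positive basis of $\RR[S_n]$ such that every $C_w$ is a non-negative combination of the elements of $\cA$. Then $A_w=C_w$ for all $w$.
\end{thm}

\subsubsection{}

The reason for the failure of full positivity is easiest to see in $S_{15}$. Let $h=46718235\in S_{[1,8]}$ be the hexagon permutation. It lies in $F$, and $N_h$ is a non-zero sum of elements $C_y$ with $y\notin F$. Let $h'$ be the translate of $h$ in $S_{[8,15]}$.

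The two subgroups have no simple reflection in common. Therefore $hh'\in F$, $C_{hh'}=C_hC_{h'}$ and $D_{hh'}=D_hD_{h'}$ (Lemma~\ref{disjoint} below). It follows that
\begin{align*}
A^t_h\,A^t_{h'}&=C_{hh'}+t\,(N_hC_{h'}+C_hN_{h'})+t^2\,N_hN_{h'},\\
A^t_{hh'}&=C_{hh'}+t\,(N_hC_{h'}+C_hN_{h'})+t\,N_hN_{h'}.
\end{align*}
Thus $A^t_hA^t_{h'}=A^t_{hh'}-t(1-t)N_hN_{h'}$. In Theorem~\ref{main}(c) the two hexagons share four strands instead of one, and some work is needed to show that a negative term survives.

\section{Construction-I}

\subsection{The Hecke algebra}

\subsubsection{}

Let $\cH_n$ be the Hecke algebra of $S_n$ over $\ZZ[v,v^{-1}]$, with standard basis $H_w$. We put $\bb_s=H_s+v$ and $\bb_i=\bb_{s_i}$. Our normalization is
\begin{equation} \label{rule}
H_u\,\bb_s=\begin{cases}H_{us}+v\,H_u,& us>u,\\ H_{us}+v^{-1}H_u,& us<u,\end{cases}
\end{equation}
and similarly on the left. In particular, the coefficient of $H_u$ in a product of $r$ elements $\bb_s$ lies in $\NN[v,v^{-1}]$, and involves only exponents congruent to $r-\ell(u)$ modulo $2$.

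Let $\cL$ be the $\ZZ[v]$-span of the $H_u$. By \eqref{rule}, it is stable under left and right multiplication by each $v\bb_s$.

\subsubsection{}

Let $\bC_w$ be the unique bar-invariant element of $H_w+v\cL$. It specializes to $C_w$ at $v=1$. Denote by $\cP$ the set of all sums $\sum_y p_y\bC_y$ with
$$p_y\in\NN[v,v^{-1}],\qquad p_y(v^{-1})=p_y(v).$$
We will use the following facts; see \cite{KL}, and \cite{EW} for the positivity statements.

\begin{thm} \label{kl}
{\rm (a)} The polynomial $[H_u]\bC_w$ lies in $\NN[v]$, and it is non-zero if and only if $u\leq w$.

\smallskip

\noindent{\rm (b)} The set $\cP$ is closed under multiplication.

\smallskip

\noindent{\rm (c)} If $sw<w$, then $\bb_s\bC_w=(v+v^{-1})\bC_w$. If $sw>w$, then $\bb_s\bC_w$ is a combination, with coefficients in $\NN$, of elements $\bC_y$ with $sy<y$ and $\ell(y)-\ell(w)$ odd. The same holds on the right.
\end{thm}

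\begin{lem} \label{bound}
Let $X=\sum p_y\bC_y\in\cP$. Then $[H_y]X-p_y\in\NN[v,v^{-1}]$ for every $y$. If all the $p_y$ are constants, then $X\in\cL$, and $p_y$ is the constant term of $[H_y]X$.
\end{lem}

\begin{proof}
We have $[H_y]X=p_y+\sum_{u>y}p_u\cdot[H_y]\bC_u$, and $[H_y]\bC_u\in v\NN[v]$ for $u>y$.
\end{proof}

\subsection{Temperley--Lieb monomials}

\subsubsection{} \label{words}

Let us call a word in the $s_i$ {\it good} if it is a reduced word of an element of $F$. By \cite{BJS}, a permutation lies in $F$ if and only if none of its reduced words contains consecutive letters $s_is_{i\pm1}s_i$. Together with Tits' solution of the word problem, this gives the following criterion: a word is good if and only if no word obtained from it by exchanging adjacent commuting letters contains $s_is_i$ or $s_is_{i\pm1}s_i$. In particular, a consecutive subword of a good word is good.

For $w\in F$ let $\bD_w\in\cP$ be the product of the $\bb_s$ along a reduced word of $w$, and put $\bN_w=\bD_w-\bC_w$. Let $\bI\subset\cH_n$ be the span of the $\bC_y$ with $y\notin F$. The following is the theorem of Fan and Green \cite{FG}.

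\begin{thm} \label{fg}
The submodule $\bI$ is a two-sided ideal, and $\bN_w\in\bI$ for every $w\in F$.
\end{thm}

Thus $\bN_w\in\cP\cap\bI$. We denote by $I\subset\RR[S_n]$ the ideal spanned by the $C_y$ with $y\notin F$, and by $I^+$ the set of their non-negative combinations. Define the integers $m_{y,w}\in\NN$ by
$$D_w=C_w+\sum_{y\notin F}m_{y,w}\,C_y.$$
They vanish unless $y<w$.

\subsubsection{}

We need to know how the monomials multiply in $\cH_n$ itself, rather than modulo $\bI$.

\begin{lem} \label{straighten}
{\rm (a)} Every product of elements $\bb_s$ has the form
$$(v+v^{-1})^j\,\bD_{w'}+R,\qquad j\in\NN,\quad w'\in F,\quad R\in\cP\cap\bI.$$

\noindent{\rm (b)} If the product is $\bb_s\bD_w$ with $w\in F$ and $sw>w$, then $j=0$. The same holds on the right.
\end{lem}

\begin{proof}
We prove (a) by induction on the number of factors. If the word is good, there is nothing to prove. Otherwise, after exchanging commuting factors, we can apply one of the relations
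$$\bb_i\bb_i=(v+v^{-1})\,\bb_i,\qquad \bb_i\bb_{i\pm1}\bb_i=\bb_i+\bC_{s_is_{i\pm1}s_i}.$$
The first terms on the right give shorter products. The product that contains $\bC_{s_is_{i\pm1}s_i}$ lies in $\cP\cap\bI$, by Theorems~\ref{kl}(b) and~\ref{fg}.

In the situation of (b), Theorem~\ref{fg} gives $\bb_s\bC_w\equiv(v+v^{-1})^j\bC_{w'}$ modulo $\bI$. The left side has constant coefficients by Theorem~\ref{kl}(c), so $j=0$.
\end{proof}

\subsection{The bases $\cA^f$}

\subsubsection{}

Let us call a function $f:\NN\to\RR_{\geq0}$ {\it admissible} if it is non-decreasing and
$$f(0)=0,\qquad f(1)\leq 1,\qquad f(i+j)\leq f(i)+f(j).$$
We attach to it the basis $\cA^f$ given by
$$A^f_w=\begin{cases}C_w+\sum_{y\notin F}f(m_{y,w})\,C_y,& w\in F,\\ C_w,& w\notin F.\end{cases}$$
An element of $I$ has the same coordinates in $\cA^f$ as in the Kazhdan--Lusztig basis.

\begin{prop} \label{positive}
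For every admissible $f$, the basis $\cA^f$ is positive. Moreover, if $u\notin F$, then left and right multiplication by $A^f_u$ has a non-negative matrix in $\cA^f$.
\end{prop}

\begin{proof}
The difference $A^f_w-C_w$ is a non-negative combination of permutations shorter than $w$. Hence (U) and (C) follow from the same properties of $C_w$.

Every $A^f_w$ is a non-negative combination of Kazhdan--Lusztig elements. Therefore its product with an element of $I^+$, in either order, lies in $I^+$. This proves the second assertion. For the same reason, $b_sA^f_w\in I^+$ when $w\notin F$.

It remains to expand $b_sA^f_w$ for $w\in F$; right multiplication is treated in the same way.

\smallskip

Suppose that $sw<w$. Then $D_w=\frac12 b_sD_w$. By Theorem~\ref{kl}(c), all the $C_y$ that occur in $D_w$ satisfy $sy<y$. Since $f(0)=0$, the same is true for $A^f_w$. Hence $b_sA^f_w=2A^f_w$.

\smallskip

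Suppose that $sw>w$. By Lemma~\ref{straighten}, there is $w'\in F$ with $b_sD_w-D_{w'}\in I^+$. Write $b_sC_u=\sum_y\kappa_{y,u}C_y$, with $\kappa_{y,u}\in\NN$. For $y\notin F$ we obtain
$$m_{y,w'}\leq\kappa_{y,w}+\sum_{u\notin F}\kappa_{y,u}\,m_{u,w}.$$
Since $f$ is admissible and the $\kappa_{y,u}$ are non-negative integers, this implies
$$f(m_{y,w'})\leq\kappa_{y,w}+\sum_{u\notin F}\kappa_{y,u}\,f(m_{u,w}).$$
In other words, $[C_y]A^f_{w'}\leq[C_y](b_sA^f_w)$. On the other hand, modulo $I$ we have
$$b_sA^f_w\equiv b_sD_w\equiv D_{w'}\equiv A^f_{w'}.$$
Therefore $b_sA^f_w\in A^f_{w'}+I^+$, which proves (G).
\end{proof}

\section{Construction-II}

In this section we produce elements $w\in F$ with non-zero, and then with large, multiplicities $m_{y,w}$.

\subsection{Rectangles and hexagons}

\subsubsection{} \label{rect}

The permutation $R_{k,l}=[k+1,\dots,k+l,1,\dots,k]$ avoids $321$. It has the reduced word
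$$(s_k\cdots s_1)(s_{k+1}\cdots s_2)\cdots(s_{k+l-1}\cdots s_l).$$
We view this word as a $k\times l$ array with the letter $s_{k-i+j}$ in the cell $(i,j)$, read column by column. Two cells that are incomparable in the product order carry commuting letters. Hence the array may be read in any order that extends the product order.

For $k\geq4$, let $h_k\in S_{2k}$ be given by the word of $R_{k,k}$ without its first and last letters. It lies in $F$. For example,
$$h_4=(s_3s_2s_1)(s_5s_4s_3s_2)(s_6s_5s_4s_3)(s_7s_6s_5)=46718235.$$
Put $y_0=s_3s_2s_3\,s_5s_6s_5=14327658$.

\begin{lem} \label{mask}
For some $u$, the monomial $v^{4-k}$ occurs in $[H_u]\bD_{h_k}$. For $k=4$ one can take $u=y_0$.
\end{lem}

\begin{proof}
We expand $\bD_{h_k}$ from left to right by \eqref{rule}. Each letter is either kept, with weight $1$, or skipped, with weight $v^{\pm1}$. There is no cancellation, so it is enough to exhibit one choice of total weight $v^{4-k}$.

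We skip all the letters $s_k$ and $s_{k\pm3}$. There are $(k-2)+2(k-3)$ of them. Each has weight $v$, because the product of the letters kept so far does not involve these generators.

The letters $s_{k+1}$ and $s_{k+2}$ alternate, and there are $2k-3$ of them. We keep the first three and skip the other $2k-6$. The three letters kept form the longest element of $\langle s_{k+1},s_{k+2}\rangle$, and they commute with all other letters that are kept. So each of these $2k-6$ letters has weight $v^{-1}$. We treat $s_{k-1}$ and $s_{k-2}$ in the same way, and we keep all the remaining letters.

The total exponent is $(3k-8)-2(2k-6)=4-k$. For $k=4$ the product of the letters kept is $y_0$.
\end{proof}

\subsubsection{}

We use the theorem of Billey and Warrington \cite{BW} in the following special case: if $w\in F\cap S_8$, then $\bD_w=\bC_w$ unless $w$ is one of
$$46718235,\quad 46781235,\quad 56718234,\quad 56781234.$$
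These four permutations have length at least $14$.

\begin{prop} \label{hexagon}
{\rm (a)} We have $m_{y_0,h_4}\geq1$.

\smallskip

\noindent{\rm (b)} There is $y\notin F$ with $m_{y,h_5}\geq2$.

\smallskip

\noindent{\rm (c)} For every $q\geq1$ there is $y\notin F$ with $m_{y,R_{4q,4q}}\geq(2^{q^2}-1)/(8q)!$.
\end{prop}

\begin{proof}
(a) The element $h_4s_5\in F\cap S_8$ has length $13$, so $\bD_{h_4}=\bC_{h_4s_5}\bb_5$. By Theorem~\ref{kl}(c), its Kazhdan--Lusztig coefficients are constants. By Lemma~\ref{bound}, $m_{y_0,h_4}$ is the constant term of $[H_{y_0}]\bD_{h_4}$, which is positive by Lemma~\ref{mask}.

\smallskip

(b) By Lemma~\ref{mask}, $\bD_{h_5}\notin\cL$. By Lemma~\ref{bound}, some coefficient $[\bC_y]\bD_{h_5}$ is not a constant, and $y\notin F$ by Theorem~\ref{fg}. This coefficient lies in $\NN[v,v^{-1}]$ and is invariant under $v\mapsto v^{-1}$. Hence its value at $v=1$ is at least $2$.

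\smallskip

(c) Let $\Gamma$ be the set of non-zero combinations of the $C_y$ with coefficients in $\NN$. It is closed under multiplication, since $\varepsilon$ is positive on it. By (a), $D_{R_{4,4}}=b_{s_4}(C_{h_4}+N_{h_4})b_{s_4}$ is a sum of two elements of $\Gamma$.

Cut the array of $R_{4q,4q}$ into $q^2$ blocks of size $4\times4$ and read it block by block. This writes $D_{R_{4q,4q}}$ as a product of $q^2$ translates of $D_{R_{4,4}}$, and hence as a sum of $2^{q^2}$ elements of $\Gamma$. Therefore
$$1+\sum_{y\in S_{8q}\setminus F}m_{y,R_{4q,4q}}\geq2^{q^2},$$
and the assertion follows.
\end{proof}

\subsection{Products with disjoint supports}

\begin{lem} \label{disjoint}
Let $u\in S_{[1,a]}$ and $u'\in S_{[a,n]}$. Then $uu'$ determines the pair $(u,u')$, and $C_uC_{u'}=C_{uu'}$. If $u,u'\in F$, then $uu'\in F$ and $D_uD_{u'}=D_{uu'}$.
\end{lem}

\begin{proof}
The two subgroups are generated by disjoint sets of simple reflections. Hence they intersect trivially, and $H_pH_{p'}=H_{pp'}$ for $p\in S_{[1,a]}$ and $p'\in S_{[a,n]}$. So $\bC_u\bC_{u'}$ is a bar-invariant element of $H_{uu'}+v\cL$, that is, it equals $\bC_{uu'}$.

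Now concatenate good words for $u$ and $u'$, and exchange commuting letters. The letters that come from each factor still form a good word, and every $s_{a-1}$ still precedes every $s_a$. Thus neither $s_is_i$ nor $s_is_{i\pm1}s_i$ can appear, and the concatenation is good by Sect.~\ref{words}.
\end{proof}

\section{Proofs-I}

\subsection{Proof of Theorem~\ref{main}(a) and (b)}

The basis $\cA^t$ is $\cA^f$ for the admissible function $f(j)=tj$. So (a) follows from Proposition~\ref{positive}.

The basis $\cA^0$ is the Kazhdan--Lusztig basis. In $\cA^1$, a product of two elements indexed by $F$ has non-negative coordinates by Lemma~\ref{straighten}(a). All other products are covered by Proposition~\ref{positive}. This proves (b).

\subsection{Proof of Theorem~\ref{main}(c)}

\subsubsection{}

Remove the first and last letters from the word of $R_{4,8}$, and cut the result in half. The two halves are reduced words of $x$ and $z$:
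\begin{align*}
x&=(s_3s_2s_1)(s_5s_4s_3s_2)(s_6s_5s_4s_3)(s_7s_6s_5s_4),\\
z&=(s_8s_7s_6s_5)(s_9s_8s_7s_6)(s_{10}s_9s_8s_7)(s_{11}s_{10}s_9).
\end{align*}
Hence $x$, $z$ and $xz$ lie in $F$, we have $\ell(xz)=30$, and
\begin{equation} \label{four}
\bD_{xz}=\bD_x\bD_z=\bC_x\bC_z+\bC_x\bN_z+\bN_x\bC_z+\bN_x\bN_z.
\end{equation}
Since $A^t_w=C_w+tN_w$ for $w\in F$, this gives
\begin{equation} \label{defect}
A^t_xA^t_z=A^t_{xz}+(1-t)\,(C_xC_z-C_{xz})-t(1-t)\,N_xN_z.
\end{equation}
The last two terms lie in $I$, and $\xi\notin F$. Therefore Theorem~\ref{main}(c) follows from the next proposition, in which we may assume that $n=12$.

\begin{prop} \label{key}
We have $[C_\xi](N_xN_z)=2$ and $[C_\xi](C_xC_z)=0$.
\end{prop}

\subsubsection{} \label{lower}

Let $\tau$ be the anti-automorphism of $S_{12}$ with $\tau(s_i)=s_{12-i}$. We use the same letter for the anti-automorphism $H_w\mapsto H_{\tau(w)}$ of $\cH_{12}$. It preserves $\cL$ and sends $\bC_w$ to $\bC_{\tau(w)}$. It exchanges $S_{[1,8]}$ with $S_{[5,12]}$ and preserves $S_{[5,8]}$. From the words above, $z=\tau(x)$.

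Put
$$u=14372568,\qquad y=us_6=y_0s_4=14372658.$$
Then $\ell(u)=6$, $\ell(y)=7$ and $\tau(u)=[1,2,3,4,5,9,6,7,11,10,8,12]$. Hence
$$\xi=u\,s_6\,\tau(u),\qquad\ell(\xi)=13.$$

Let us first show that $C_\xi$ occurs in $N_xN_z$. We have $D_x=D_{h_4}b_{s_4}$ and $y_0s_4>y_0$. By Proposition~\ref{hexagon}(a), $C_y$ occurs in $D_x$, and hence in $N_x$. Applying $\tau$, we see that $C_{\tau(y)}$ occurs in $N_z$.

Expand $C_yC_{\tau(y)}$ in the basis of permutations. The element $\xi=y\,\tau(u)$ has a positive coefficient. No longer element occurs, since $\ell(y)+\ell(\tau(y))=14$ and $y\,\tau(y)=u\,\tau(u)$ has length at most $12$. Therefore $C_\xi$ occurs in $C_yC_{\tau(y)}$, and so in $N_xN_z$.

\subsubsection{}

Next we bound the multiplicity of $\bC_\xi$ in $\bD_{xz}$ from above. Let $U$ be the set of elements of $S_8$ that increase on the positions $5,\dots,8$. There is a unique decomposition
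$$\bD_x=\sum_{g\in U}H_g\,E_g,$$
where each $E_g$ lies in the Hecke algebra of $S_{[5,8]}$. Note that $u\in U$. The following lemma is proved in the Appendix.

\begin{lem} \label{computation}
We have $E_u\in\bb_6+v\cL$. The element $vE_u$ belongs to the $\ZZ[v]$-algebra generated by the $v\bb_i$.
\end{lem}

Applying $\tau$, we obtain
$$\bD_x\bD_z=\sum_{g,g'\in U}H_g\;E_g\,\tau(E_{g'})\;H_{\tau(g')}.$$
For $g'\in U$, the element $\tau(g')\in S_{[5,12]}$ is the shortest one in the coset $S_{[5,8]}\tau(g')$. An element $g\in U$ increases on all of the positions $5,\dots,12$, so it is the shortest one in $gS_{[5,12]}$. Hence, for $p\in S_{[5,8]}$, we have
$$H_gH_pH_{\tau(g')}=H_{gp\tau(g')},$$
and $gp\tau(g')$ determines the triple $(g,p,g')$. It follows that
$$[H_\xi]\,\bD_{xz}=[H_{s_6}]\,\bigl(E_u\,\tau(E_u)\bigr).$$

Write $E_u=\bb_6+vL$ with $L\in\cL$. Then
$$E_u\,\tau(E_u)=(v+v^{-1})\,\bb_6+(v\bb_6)\,\tau(L)+L\,\tau(vE_u).$$
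By Lemma~\ref{computation}, the last two terms lie in $\cL$. So $[H_\xi]\bD_{xz}\in v^{-1}+\ZZ[v]$. Only odd exponents can occur here, because $\ell(xz)-\ell(\xi)=17$. Thus
$$[H_\xi]\,\bD_{xz}\in v^{-1}+v\,\ZZ[v].$$

\subsubsection{}

The polynomial $[\bC_\xi]\bD_{xz}$ is invariant under $v\mapsto v^{-1}$. By Lemma~\ref{bound}, it is therefore either $0$ or $v+v^{-1}$.

All four terms on the right side of \eqref{four} lie in $\cP$, and by Sect.~\ref{lower} the last one contains $\bC_\xi$. But $v+v^{-1}$ is not a sum of two non-zero invariant elements of $\NN[v,v^{-1}]$. Hence $[\bC_\xi](\bN_x\bN_z)=v+v^{-1}$, and $\bC_\xi$ does not occur in the other three terms. Setting $v=1$, we obtain Proposition~\ref{key}, and with it Theorem~\ref{main}.

\section{Proofs-II}

\subsection{Proof of Theorem~\ref{integral}}

\subsubsection{} \label{rounding}

Suppose that we are given $a$ with $2a-1\leq n$, and elements $w\in F\cap S_a$ and $y\in S_a\setminus F$ with $\mu:=m_{y,w}\geq2$. Consider the function
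$$f(j)=j-\lfloor j/\mu\rfloor=\lceil(1-1/\mu)\,j\rceil.$$
It is admissible and takes values in $\NN$. By Proposition~\ref{positive}, $\cA^f$ is a positive basis, and its elements are $\NN$-combinations of Kazhdan--Lusztig elements.

Let $w'$ and $y'$ be the translates of $w$ and $y$ in $S_{[a,2a-1]}$. By Lemma~\ref{disjoint}, we have $ww'\in F$, $yy'\notin F$ and $m_{yy',ww'}=\mu^2$. Moreover, $A^f_wA^f_{w'}-A^f_{ww'}$ lies in $I$, and $[C_{yy'}](A^f_wA^f_{w'})=f(\mu)^2$. Hence
$$[A^f_{yy'}]\,(A^f_wA^f_{w'})=f(\mu)^2-f(\mu^2)=(\mu-1)^2-(\mu^2-\mu)=1-\mu<0.$$
So $\cA^f$ is not fully positive.

By Proposition~\ref{hexagon}(b), for $n\geq19$ we can take $a=10$ and $w=h_5$. This proves (a).

\subsubsection{}

In the situation of Sect.~\ref{rounding}, let $g\in F$ satisfy $2^{\ell(g)}\leq\mu$. We have $\varepsilon(D_g)=2^{\ell(g)}$, and $\varepsilon$ is at least $1$ on every Kazhdan--Lusztig element. Hence $m_{p,g}<\mu$ for all $p\notin F$. Since $f(j)=j$ for $j<\mu$, we get $A^f_g=D_g$. This is a product of elements $b_s$, so by (G) it acts by non-negative matrices on both sides. For $g\notin F$ the same conclusion is contained in Proposition~\ref{positive}.

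Now take $q=\lfloor n/16\rfloor$, $a=8q$ and $w=R_{4q,4q}$, and choose $y$ as in Proposition~\ref{hexagon}(c). Then
$$\log_2\mu\geq n^2/256-O(n\log n),$$
which exceeds $n^2/300$ for large $n$. This proves (b).

\subsection{Proof of Theorem~\ref{maximal}}

\subsubsection{}

We need two results of Pylyavskyy (\cite{Py}, Lemma 2.1 and Theorem 4.1).

\begin{thm} \label{pyl}
Let $\cA$ be a positive basis.

\smallskip

\noindent{\rm (a)} The $A_w$ with $sw<w$ form a basis of the subspace fixed by left multiplication by $s$. The same holds on the right.

\smallskip

\noindent{\rm (b)} Suppose that $\ell(y)-\ell(w)$ is odd whenever $y\neq w$ and $A_y$ occurs in some $b_sA_w$ or $A_wb_s$. Then $\cA$ is the Kazhdan--Lusztig basis.
\end{thm}

\subsubsection{}

Let $\cA$ be as in Theorem~\ref{maximal}. Write
$$C_w=\sum_u q_{u,w}A_u,\qquad b_sA_u=\sum_y c^s_{y,u}A_y,\qquad b_sC_w=\sum_p\kappa^s_{p,w}C_p.$$
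All these coefficients are non-negative. By (U), we have $q_{w,w}=1$, and $q_{u,w}=0$ if $u\neq w$ and $\ell(u)\geq\ell(w)$. Also by (U), $c^s_{su,u}=1$ if $su>u$. Computing the coefficient of $A_y$ in $b_sC_w$ in two ways, we get
\begin{equation} \label{intertwine}
\sum_u c^s_{y,u}\,q_{u,w}=\sum_p q_{y,p}\,\kappa^s_{p,w}.
\end{equation}

We claim that $q_{u,w}=0$ whenever $\ell(w)-\ell(u)$ is odd. Otherwise, choose a counterexample with $\ell(u)$ maximal. Since $\ell(u)<\ell(w)$, there is a simple reflection $s$ with $su>u$. Then $sw>w$: if not, $C_w$ would be fixed by $s$, and Theorem~\ref{pyl}(a) would give $q_{u,w}=0$.

For $y=su$ the left side of \eqref{intertwine} is positive. So there is $p$ with $\kappa^s_{p,w}>0$ and $q_{su,p}>0$. By Theorem~\ref{kl}(c), $\ell(p)-\ell(w)$ is odd, and hence so is $\ell(p)-\ell(su)$. This contradicts the maximality of $\ell(u)$, and proves the claim.

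\smallskip

Now let $sw>w$ and let $\ell(y)-\ell(w)$ be even. By the claim, the right side of \eqref{intertwine} vanishes. The left side is at least $c^s_{y,w}$, so $c^s_{y,w}=0$. If $sw<w$, then $b_sA_w=2A_w$ by Theorem~\ref{pyl}(a). The same argument applies to right multiplication. By Theorem~\ref{pyl}(b), $\cA$ is the Kazhdan--Lusztig basis.

\section{Appendix}

\noindent{\bf A.1.}
We prove Lemma~\ref{computation} by computing $E_u$.

For $w\in S_m$, let $\bar w\in S_{m-1}$ be the permutation with the same relative order as $w(2),\dots,w(m)$. Define a linear map $\partial_c:\cH_m\to\cH_{m-1}$ by $\partial_cH_w=H_{\bar w}$ if $w(1)=c$, and $\partial_cH_w=0$ otherwise. From \eqref{rule} we get $\partial_c(X\bb_{i+1})=\partial_c(X)\,\bb_i$ for $i\geq1$, and
\begin{equation} \label{partial}
\partial_c(\bb_iX)=\begin{cases}
\bb_{i-1}\,\partial_cX,& c<i,\\
v\,\partial_iX+\partial_{i+1}X,& c=i,\\
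\partial_iX+v^{-1}\partial_{i+1}X,& c=i+1,\\
\bb_i\,\partial_cX,& c>i+1.
\end{cases}
\end{equation}

The first four entries of $u$ are $1,4,3,7$. Among the values not yet removed, they have ranks $1,3,2,4$. Hence $E_u$ is obtained from $\partial_4\partial_2\partial_3\partial_1\bD_x\in\cH_4$ by the substitution $\bb_i\mapsto\bb_{i+4}$.

Put $B=\bb_4\bb_3\bb_2\bb_1$. The last three brackets in the word of $x$ give the translates of $B$ by $1$, $2$ and $3$. Therefore $\partial_4\partial_2\partial_3\partial_1\bD_x=X_4$, where
$$X_1=\partial_1(\bb_3\bb_2\bb_1),\quad X_2=\partial_3(X_1B),\quad X_3=\partial_2(X_2B),\quad X_4=\partial_4(X_3B).$$

\medskip

\noindent{\bf A.2.}
By \eqref{partial},
$$\partial_1B=v\,\bb_3\bb_2\bb_1,\qquad\partial_2B=v\,\bb_3\bb_2,\qquad\partial_3B=v\,\bb_3,\qquad\partial_4B=v.$$
Put $Q=v\,\bb_2\bb_1+\bb_2+\bb_1$. Applying \eqref{partial} again, we obtain the table
$$
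\begin{array}{c|c|c}
Y&\partial_2(YB)&\partial_3(YB)\\ \hline
1& v\,\bb_3\bb_2& v\,\bb_3\\
\bb_1&\bb_3(v\,\bb_2\bb_1+\bb_2)& v\,\bb_3\bb_1\\
\bb_2&\bb_3(v^2\bb_2+v)&\bb_3(v\,\bb_2+1)\\
\bb_2\bb_1& v\,\bb_3Q&\bb_3Q
\end{array}
$$
In each of the four cases $\partial_4(YB)=vY$.

\medskip

\noindent{\bf A.3.}
We now have $X_1=v\,\bb_2\bb_1$ and $X_2=v\,\bb_3Q$. Next, $X_3=v\,\bb_2\,\partial_2(QB)=\bb_2\bb_3Z$, where
$$Z=(v^2+v^4)\,\bb_2\bb_1+(v+2v^3)\,\bb_2+v^3\,\bb_1+v^2.$$
Finally, $X_4=\bb_2\bigl(\partial_3(ZB)+v^{-1}\partial_4(ZB)\bigr)=\bb_2Z+\bb_2\,\partial_3(ZB)$. Using the table and $\bb_2^2=(v+v^{-1})\bb_2$, we find
\begin{align*}
X_4={}&(1+4v^2+2v^4)\,\bb_2+(v+3v^3+v^5)\,\bb_2\bb_1+(v+3v^3)\,\bb_2\bb_3\\
&+(v^2+2v^4)\,\bb_2\bb_3\bb_1+(2v^2+3v^4)\,\bb_2\bb_3\bb_2+(v^3+v^5)\,\bb_2\bb_3\bb_2\bb_1.
\end{align*}

The coefficient of each product of $r$ generators is divisible by $v^{r-1}$. Hence $vX_4$ lies in the $\ZZ[v]$-algebra generated by the $v\bb_i$.

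The first term lies in $\bb_2+v\cL$. Every other term is a $\ZZ[v]$-multiple of $v\,\bb_2\bb_1$ or $v\,\bb_2\bb_3$, multiplied on the right by at most two factors $v\bb_i$. Since $\bb_2\bb_1$ and $\bb_2\bb_3$ lie in $\cL$, all these terms lie in $v\cL$. Thus $X_4\in\bb_2+v\cL$, and Lemma~\ref{computation} follows.

\begin{thebibliography}{BJS}

\bibitem[BJS]{BJS} S.~Billey, W.~Jockusch and R.~Stanley, {\it Some combinatorial properties of Schubert polynomials}, J. Algebraic Combin. {\bf 2} (1993), 345--374.

\bibitem[BW]{BW} S.~Billey and G.~Warrington, {\it Kazhdan--Lusztig polynomials for $321$-hexagon-avoiding permutations}, J. Algebraic Combin. {\bf 13} (2001), 111--136.

\bibitem[De]{De} V.~Deodhar, {\it A combinatorial setting for questions in Kazhdan--Lusztig theory}, Geom. Dedicata {\bf 36} (1990), 95--119.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, {\it The Hodge theory of Soergel bimodules}, Ann. of Math. {\bf 180} (2014), 1089--1136.

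\bibitem[FG]{FG} C.~K.~Fan and R.~M.~Green, {\it Monomials and Temperley--Lieb algebras}, J. Algebra {\bf 190} (1997), 498--517.

\bibitem[GW]{GW} T.~Goertzen and G.~Williamson, work on the Kazhdan--Lusztig basis and optimization, quoted here from \cite{Py}, where it is reference 9.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig, {\it Representations of Coxeter groups and Hecke algebras}, Invent. Math. {\bf 53} (1979), 165--184.

\bibitem[Mc]{Mc} K.~McNulty, {\it A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem[Py]{Py} P.~Pylyavskyy, {\it Positive bases of the symmetric group algebra}, arXiv:2612.09181.

\end{thebibliography}

\end{document}
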